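# Permutation binomials of large index come from linearized binomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there is an absolute constant $c>0$ with the following property. If $X^m+aX^n$, with $a\neq0$, permutes $\mathbb F_q$ and $\gcd(m-n,q-1)\le q^c$, then it is the composition of a linearized binomial and a permutation monomial. There is no restriction on the exponents, the characteristic or the degree of the field. The proof combines Stickelberger's theorem, Weil's bound and a limiting analysis of the base-$p$ digits of the points of a plane lattice.

## 1. Introduction

Let $q=p^e$ with $p$ prime, let $m,n\ge1$, and let $a\in\mathbb F_q^*$. When does $X^m+aX^n$ permute $\mathbb F_q$? The basic invariant is
$$s=\gcd(m-n,q-1),$$
and $(q-1)/s$ is called the index of the binomial. Unlike the degree, $s$ is unchanged when a permutation monomial is substituted for $X$.

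Say that $(m,n)$, or the binomial, is of **linear type** if
$$\gcd(n,q-1)=1\quad\text{and}\quad m\equiv p^hn \pmod{q-1}\ \text{ for some } h\ge0 .$$
The binomial then induces the map $(X^{p^h}+aX)\circ X^n$. It is therefore a permutation exactly when it has no nonzero root.

### Previous results

* **Small degree.** Niederreiter–Robinson [14] (for $n=1$) and Turnwald [17] showed that a permutation binomial with $m>n$ has $q=O(m^4)$, unless $m/n$ is a power of $p$.
* **Prime fields.** Masuda and Zieve [12] proved that $s>\sqrt p-1$ for every permutation binomial of $\mathbb F_p$. This bound does not involve the degree, but the proof is specific to prime fields.
* **Values of $s$ tied to a subfield.** Much work concerns $X^n(X^{d(r-1)}+a)$ over $\mathbb F_{r^k}$. For $k=2$, Hou [7] and Hou–Pallozzi Lavorante [8] proved finiteness theorems with $n$ and $d$ fixed. For arbitrary $n$ and $k$, the case $d=1$ was conjectured by Masuda, Rubio and Santiago [11] and settled in 2026 by Fan [6] and in [15]. Tang and Fan [16] then settled $d=2$. These two classifications cover $s=r-1$ and $s=2(r-1)$, where $\mathbb F_r$ is a subfield.

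To our knowledge, no classification over general finite fields was known even for an arbitrary fixed $s$ and large $q$.

### New results

**Theorem A.** *There is an absolute constant $c>0$ such that the following holds for all prime powers $q$, all $m,n\ge1$ and all $a\in\mathbb F_q^*$. If $s=\gcd(m-n,q-1)\le q^c$, then $X^m+aX^n$ permutes $\mathbb F_q$ if and only if $(m,n)$ is of linear type and $(-a)^{(q-1)/s}\ne1$.*

We deduce this from a statement that places no condition on $m-n$.

**Theorem B.** *There is an absolute constant $c>0$ such that the following holds. Let $H\le\mathbb F_q^*$ have index at most $q^c$. If $X^m+aX^n$ permutes $\mathbb F_q$ for every $a$ in some coset of $H$, then $(m,n)$ is of linear type.*

*Theorem B implies Theorem A.* Rescaling $X$ shows that the permutation property depends only on the class of $a$ modulo $(m-n)$th powers. These powers form the subgroup of index $s$, so Theorem B applies. The binomial has a nonzero root exactly when $(-a)^{(q-1)/s}=1$. ∎

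**Corollary.**

1. *For each $s$, only finitely many finite fields have a permutation binomial with invariant $s$ that is not of linear type. If $s+1$ is not a prime power, only finitely many have any permutation binomial with invariant $s$.*
2. *Let $r$ be any prime power, $k\ge2/c$ and $1\le d\le r^{ck/2}$. Every permutation binomial $X^n(X^{d(r-1)}+a)$ of $\mathbb F_{r^k}$ is of linear type.*
3. *If $x\mapsto x^d$, with $d\ge1$, is not an automorphism of $\mathbb F_q$, then its difference quotients $(x^d-y^d)/(x-y)$ meet every coset of every subgroup of $\mathbb F_q^*$ of index at most $q^c$.*

*Proof.* For (1), apply Theorem A and note that linear type gives $s=p^{\gcd(h,e)}-1$. In (2) we have $s\le dr\le r^{ck}$. For (3), if $-a$ is not a difference quotient, then $X^d+aX$ is a permutation, so Theorem B applies. ∎

Part (3) is related to the Carlitz–McConnel theorem [4, 13] and the direction theorems [1, 2, 19]. Those results treat arbitrary functions but need about half of all slopes to be missing. For power maps, one missing coset of density $q^{-c}$ suffices.

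**Scope.** Our proof uses compactness and gives no numerical value for $c$. It does not recover the exponent $1/2$ of [12] for prime fields, or the results above for small $k$. Some bound on $s$ is necessary. The families over $\mathbb F_{r^2}$ in [7, 16] contain permutations not of linear type with $s\asymp q^{1/2}$. The almost bent permutation binomials of Budaghyan, Carlet and Leander [3] have $s\asymp q^{1/3}$, so $c$ cannot exceed $1/3$.

### Method

The permutation property forces a sum of $s$ products of Gauss sums to vanish at each point $(i,j)$ of a certain lattice. No term of such a sum can have strictly smallest valuation. This is a $p$-adic form of the "single surviving term" argument of [12]. By Stickelberger's theorem, used here as in coding theory (see for example [5]), it becomes an inequality for the base-$p$ digits of $i$ and $j$.

Weil's bound shows that the lattice has no short vectors. It therefore has points with $i$ and $j$ positive and of size about $\sqrt q$. For these points the inequality is already tight, which forbids $i$ and $j$ from having irregular digits in the same places. We reach a contradiction by constructing tight points for which they do.

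## 2. Two constraints on a counterexample

Put $N=q-1$. Suppose that $(m,n)$ is not of linear type and that $X^m+aX^n$ permutes $\mathbb F_q$ for all $a\in a_0H$. Enlarging $H$, we may assume that it contains the $(m-n)$th powers. From now on **$s$ denotes the index of $H$**, so $s\mid\gcd(m-n,N)$.

Since $X^m-X^n$ vanishes at $0$ and $1$, we have $s\ge2$. Injectivity gives $\gcd(m,n,N)=1$. Hence
$$m\not\equiv0,\qquad n\not\equiv0,\qquad m\not\equiv p^hn\pmod N\quad\text{for all }h. \tag{1}$$
Let
$$L=\{(i,j)\in(\mathbb Z/N)^2:\ mi+nj=0\}.$$
This group has order $N$ and is generated by $(n,-m)$. Exchanging $m$ with $n$ and inverting $a$ exchanges the two coordinates, so the situation is symmetric.

A *position* is an element $u\in\mathbb Z/e$. For $x\in\mathbb Z/N$ put
$$x_u=\{p^{-u}x/N\}\in[0,1),$$
where $p^{-u}x$ is computed modulo $N$ and braces denote the fractional part. If the least nonnegative representative of $x$ has base-$p$ expansion $\sum d_up^u$, then $x_u=0.d_{u-1}d_{u-2}\ldots$ in base $p$, with indices modulo $e$.

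Write $[\,\cdot\,]$ for the indicator of a condition. For $\alpha,\beta\in[0,1)$ define
$$\Phi(\alpha,\beta)=\min_{\gamma\in\{1/s,\dots,(s-1)/s\}}\big([\alpha<1-\gamma]+[\beta<\gamma]\big).$$
Then
$$\Phi(\alpha,\beta)\ge[\alpha<1/s]+[\beta<1/s], \tag{2}$$
and
$$\Phi(\alpha,\beta)=0\ \Longrightarrow\ 1-\alpha\le\gamma\le\beta\ \text{ for some }\gamma\in\tfrac1s\mathbb Z. \tag{3}$$

**Lemma 1.** *If $(i,j)\in L$ and $i+j\ne0$, then $\sum_u\Phi(i_u,j_u)\le e$.*

*Proof.* Let $\omega$ be the Teichmüller character and $\psi$ a nontrivial additive character of $\mathbb F_q$, both with values in $\overline{\mathbb Q}_p$. Put $G(x)=\sum_{z\ne0}\omega(z)^{-x}\psi(z)$. Stickelberger's theorem [18, §6.2] states that
$$v_p(G(x))=\sum_u x_u\qquad(x\in\mathbb Z/N).$$

For $z\neq0$ we have $\psi(z)=N^{-1}\sum_xG(x)\omega(z)^x$. So for $y\in\mathbb F_q^*$ and $b\in H$, the permutation property gives
$$-1=\sum_{z\ne0}\psi(yz^m+ya_0bz^n)=\frac1N\sum_{(i',j')\in L}G(i')G(j')\,\omega(y)^{i'+j'}\omega(a_0b)^{j'}.$$
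Take the Fourier coefficient at the nontrivial character $(y,b)\mapsto\omega(y)^{i+j}\omega(b)^j$ of $\mathbb F_q^*\times H$. With $\ell=N/s=|H|$, the contributing pairs are $(i+k\ell,j-k\ell)$ for $k$ modulo $s$. They all lie in $L$ because $s\mid m-n$. Thus
$$\sum_{k=0}^{s-1}G(i+k\ell)\,G(j-k\ell)\,\omega(a_0)^{-k\ell}=0.$$

Some term with $k\ne0$ has valuation at most that of the term $k=0$. For this $k$ put $\gamma_u=(k\ell)_u$. It lies in $\{1/s,\dots,(s-1)/s\}$, since $p\nmid s$. Then
$$0\ge\sum_u\big(\{i_u+\gamma_u\}+\{j_u-\gamma_u\}-i_u-j_u\big)=\sum_u\big([i_u<1-\gamma_u]+[j_u<\gamma_u]-1\big),$$
and the lemma follows. ∎

In particular, every nonzero $(i,j)\in L$ satisfies
$$\#\{u:i_u<1/s\}+\#\{u:j_u<1/s\}\le e. \tag{4}$$
If $i+j\ne0$, this follows from Lemma 1 and (2). If $i+j=0$, it follows from $i_u+j_u=1$.

**Lemma 2.** *If $A,B$ are integers, not both zero, and $(p^uA,p^vB)\in L$, then*
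$$\max(|A|,|B|)\ge\frac{\sqrt q}{2s}.$$

*Proof.* By changing $u$ and $v$, we may assume that each of $A,B$ is zero or prime to $p$. Let $\zeta$ generate $\mathbb F_q^*$, and put $\xi=\zeta^{np^{-u}}$ and $\eta=\zeta^{mp^{-v}}$. By (1), the elements $1,\xi,\eta$ are distinct. Consider
$$F(T)=\frac{(\eta T^{-B}-1)^{p^v}}{(\xi T^A-1)^{p^u}} .$$

We may assume that $F$ has a finite zero or pole whose order is a power of $p$, and hence prime to $s$. Indeed, the two bracketed factors have $|B|$ and $|A|$ roots in $\overline{\mathbb F}_q^{\,*}$ respectively, all simple. The assertion is clear unless the two root sets coincide, which requires $A=B$ and $\xi\eta=1$. In that case $(p^u,p^v)\in L$, so we may replace $(A,B)$ by $(1,1)$. Then $F$ has a pole of order $p^v$ at $0$.

Let $R=\max(|A|,|B|)$, and let $U$ be the set of $t\in\mathbb F_q^*$ at which neither factor vanishes. Write $(p^uA,p^vB)=w(n,-m)$ in $L$. For $t\in U$ and $x=\zeta t^w$ we have $x\ne1$ and
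$$F(t)=\frac{x^m-1}{x^n-1}.$$
If $F(t)=-a$, then $x^m+ax^n=1+a$. So $F(t)\notin-a_0H$, and therefore
$$\sum_{\chi^s=1}\overline{\chi}(-a_0)\sum_{t\in U}\chi(F(t))=0, \tag{5}$$
where $\chi$ runs over complex multiplicative characters.

Weil's bound [10, Theorem 5.41] states that $|\sum_t\chi(g(t))|\le(r-1)\sqrt q$ if the polynomial $g$ has $r$ distinct roots and is not a constant times an $\operatorname{ord}(\chi)$th power. Multiply $F$ by an $s$th power to obtain a polynomial $g$ whose roots are exactly $0$ and the roots of the two factors. Weil's bound then shows that each inner sum in (5) with $\chi\ne1$ has absolute value at most $2R\sqrt q$. Hence
$$q-1-2R\le|U|\le2R(s-1)\sqrt q .$$
Since $q\ge3$, we have $1+2R\le2R\sqrt q$, and so $q\le2Rs\sqrt q$. ∎

**Assume from now on that Theorem B is false.** Taking $c=1/\nu$ for $\nu=1,2,\dots$ gives a sequence of counterexamples as above with $2\le s\le q^{1/\nu}$. Thus
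$$q\to\infty,\qquad s=q^{o(1)}.$$
After passing to a subsequence, either $e$ is constant or $e\to\infty$.

## 3. Fields of bounded degree

Suppose that $e$ is constant. Then $p\to\infty$ and $s=p^{o(1)}$. We take $p$ large.

Let $g=\gcd(n,N)$. We have $g\le s$, since otherwise $(0,N/g)\in L$ violates (4). Choose $\mu$ with $(g,\mu)\in L$. If $1\le t\le p/(3s^2)$, then $(tg)_u\le tgp^{e-1}/N<1/s$ for all $u$. So (4) gives
$$\{t\mu_u\}\ge1/s\qquad\text{for all }u\text{ and all }1\le t\le p/(3s^2). \tag{6}$$

By Dirichlet's theorem, for each $u$ there is $t_u$ with $1\le t_u\le s$ such that $t_u\mu_u$ is at distance less than $1/s$ from an integer. By (6), $\{t_u\mu_u\}=1-\epsilon_u$ with $0<\epsilon_u<1/s$. For $k=\lfloor1/\epsilon_u\rfloor$ we have $\{kt_u\mu_u\}<1/s$, so $kt_u>p/(3s^2)$. It follows that $\epsilon_u<3s^3/p$.

Put $t=\prod_ut_u$, $b=tg$, $w=-t\mu$ and $K=3s^{e+3}=p^{o(1)}$. Then $(b,-w)\in L$, $0<b\le s^{e+1}$, and $w_u<K/p$ for all $u$. Thus all base-$p$ digits $d_u$ of $w$ are less than $K$. By Lemma 2, at least two of them are nonzero.

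Now consider $(i,j)=(p-K)(b,-w)\in L$. Since $0<i\le p^{1+o(1)}$, we have $i_u<1/s$ for $u=2,\dots,e$. Also
$$j=\sum_uc_up^u,\qquad c_u=Kd_u-d_{u-1},\qquad |c_u|\le K^2 .$$
If $d_u\ne0$, then $c_u\ge1$, so $j_{u+1}=(c_u+o(1))/p<1/s$. The left side of (4) is therefore at least $(e-1)+2$, a contradiction.

## 4. Digit expansions in the limit

For the rest of the paper $e\to\infty$, so $p=q^{o(1)}$.

### Conventions

Fix a nonprincipal ultrafilter on the set of indices $\nu$. Integers, residues and positions may depend on $\nu$. An assertion about them means that it holds for a set of indices in the ultrafilter. Limits and $o(1)$ are taken along the ultrafilter. Thus every bounded sequence has a limit, and every assertion either holds or has a negation that holds.

Numbers called *fixed*, and points and subsets of $\mathbb T=\mathbb R/\mathbb Z$, do not depend on $\nu$. We write $|E|$ for the Lebesgue measure of $E\subset\mathbb T$. A position $u$ has a limit $\bar u=\lim u/e\in\mathbb T$, and every point of $\mathbb T$ arises in this way.

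A real number is *tiny* if its absolute value is at most $q^{-\epsilon}$ for some fixed $\epsilon>0$. A *multiplier* is a positive integer of size $q^{o(1)}$. For example, $s$ and $p$ are multipliers.

Countably many multipliers $M_1,M_2,\dots$ always have a common multiple that is a multiplier. To obtain one, at index $\nu$ take $M_1\cdots M_k$ for the largest $k\le\nu$ such that this product is at most $q^{1/k}$, and take $1$ if there is no such $k$.

### Supports

For $x\in\mathbb Z/N$ let $\langle x\rangle_u\in(-\frac12,\frac12]$ be congruent to $x_u$ modulo $1$. Then $N\langle x\rangle_u$ is an integer congruent to $p^{-u}x$ modulo $N$. For $k\ge0$,
$$\langle x\rangle_{u-k}=p^k\langle x\rangle_u\qquad\text{whenever }\ p^k|\langle x\rangle_u|<\tfrac12 . \tag{7}$$

Let $\Omega(x)\subset\mathbb T$ be the union of the open arcs $(\bar u-\epsilon,\bar u)$, taken over all positions $u$ and fixed $\epsilon\in(0,1]$ such that
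$$|\langle Mx\rangle_u|\le q^{-\epsilon+o(1)}\quad\text{for some multiplier }M.$$
The *support* of $x$ is the closed set $S(x)=\mathbb T\setminus\Omega(x)$. The components of $\Omega(x)$ are the *gaps* of $x$. The *depth* of $x$ at $\tau\in\mathbb T$ is
$$D_x(\tau)=\inf\{t\ge0:\ \tau-t\in S(x)\}\in[0,\infty].$$
Call $x$ *negligible* if $Mx=0$ for some multiplier $M$. Informally, the gaps are the long runs of digits $0$, or of digits $p-1$, that appear after a small denominator is cleared.

**Lemma 3.** *The support $S(x)$ is empty if and only if $x$ is negligible. There is a multiplier $M_x$ such that, for every multiplier $M$ divisible by $M_x$ and every position $u$ with $\bar u\notin S(x)$,*
$$|\langle Mx\rangle_u|=q^{-D_x(\bar u)+o(1)}.$$
*The right side means $0$ if $x$ is negligible. The sign of $\langle Mx\rangle_u$ depends only on the gap containing $\bar u$.*

*Proof.* Countably many of the defining arcs cover $\Omega(x)$. Let $M_x$ be a multiplier divisible by all of their multipliers, and put $y=Mx$. By (7), $\langle y\rangle_u$ is tiny whenever $\bar u$ lies in one of these arcs, and its sign depends only on the arc. The sign is therefore locally constant on $\Omega(x)$, and so constant on each gap.

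Suppose $y\ne0$ and $\bar u\in\Omega(x)$. Take the least $k\ge0$ with $|\langle y\rangle_{u-k}|\ge1/(2p)$. By (7), $k\le e$ and $\langle y\rangle_u=p^{-k}\langle y\rangle_{u-k}$. With $\kappa=\lim k/e$, this gives $|\langle y\rangle_u|=q^{-\kappa+o(1)}$. Hence $(\bar u-\kappa,\bar u)\subset\Omega(x)$. On the other hand $\bar u-\kappa\in S(x)$, because $\langle y\rangle_{u-k}$ is not tiny. So $S(x)\ne\emptyset$ and $\kappa=D_x(\bar u)$.

In particular, $S(x)=\emptyset$ forces $y=0$. Conversely, a negligible $x$ has $\Omega(x)=\mathbb T$ by definition. ∎

Let $P(x)$ be the union of the gaps on which the sign in Lemma 3 is nonnegative. This open set records the runs of zeros. If $x$ is negligible, then $P(x)=\mathbb T$. We shall use four rules.

* **(R1)** Multiplying $x$ by a multiplier changes neither $S(x)$ nor $P(x)$. Multiplying by $p^v$ translates both by $\bar v$. Also $S(-x)=S(x)$, and if $x$ is not negligible, then $S(x)$, $P(x)$ and $P(-x)$ partition $\mathbb T$.
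* **(R2)** $S(x+y)\subset S(x)\cup S(y)$. Consequently $S(x+y)$ and $S(x)$ agree outside $S(y)$.
* **(R3)** Suppose $\tau\in P(x)$, and either $\tau\in P(y)$ or $D_y(\tau)>D_x(\tau)$. Then $\tau\in P(x+y)$ and $D_{x+y}(\tau)=\min(D_x(\tau),D_y(\tau))$. In particular, if $x$ is not negligible, then neither is $x+y$.
* **(R4)** Let $x$ be an integer with $|x|\le q^{\kappa+o(1)}$, where $0\le\kappa<1$ is fixed. Then $S(x)\subset[0,\kappa]$, and $x$ is negligible only if $x=0$. If $x\ge0$, then $(\kappa,1)\subset P(x)$.

Rule (R1) follows from the definitions and the identity $(p^vx)_u=x_{u-v}$.

For (R2), let $\tau\notin S(x)\cup S(y)$. Choose $\bar u$ slightly above $\tau$ and a common multiple $M$ of $M_x$ and $M_y$. Both depths at $\bar u$ exceed $\bar u-\tau$, so Lemma 3 gives $|\langle M(x+y)\rangle_u|\le q^{-\epsilon}$ for some fixed $\epsilon>\bar u-\tau$. Thus $\tau\in\Omega(x+y)$.

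Rule (R3) follows from (R2) and Lemma 3 by adding the tiny numbers $\langle Mx\rangle_u$ and $\langle My\rangle_u$, where $\bar u=\tau$. Rule (R4) follows from $\langle Mx\rangle_0=Mx/N$ and (7).

## 5. The main inequality

**Proposition 4.** *If $(i,j)\in L$ and $i,j$ are not both negligible, then*
$$|P(i)|+|P(j)|+\tfrac12\,|S(i)\cap S(j)|\le1. \tag{8}$$

*Proof.* If $i+j$ is negligible, then by (R1) the sets $P(i)$, $P(j)$ and $S(i)=S(j)$ partition $\mathbb T$, and (8) holds. Assume that $i+j$ is not negligible. After multiplying $(i,j)$ by a multiplier, we may take $M_x=1$ for $x=i,\ j,\ i+j$.

Fix $\theta\in(0,1)$ and let $t$ be uniformly distributed on $\{1,\dots,\lfloor q^\theta\rfloor\}$. Put
$$\phi_u=\mathbb E\,\Phi\big((ti)_u,(tj)_u\big).$$
The additive order of $i+j$ tends to infinity, so $t(i+j)=0$ has probability $o(1)$. Lemma 1 gives
$$\lim\frac1e\sum_u\phi_u\le1. \tag{9}$$

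Write $S_\theta(x)=S(x)+[0,\theta]$. For $x\in\{i,j,i+j\}$ and a position $u$, we distinguish two cases.

**(a)** $\bar u\notin S_\theta(x)$. Then $D_x(\bar u)>\theta$, so $\langle tx\rangle_u=t\langle x\rangle_u$ is tiny, uniformly in $t$.

**(b)** $\bar u\in S(x)+(0,\theta)$. Then for every multiplier $M$, the random variable $(Mtx)_u$ is asymptotically uniform on $[0,1)$. Otherwise, by Weyl's criterion and the bound for a geometric sum, we would have $|\langle kMx\rangle_u|=O(q^{-\theta})$ for some fixed $k\ge1$. The arc $(\bar u-\theta,\bar u)$ would then miss $S(x)$, contrary to assumption.

If neither case holds, then $(\bar u-\theta,\bar u)$ lies in a gap of $x$ and shares an endpoint with it. Only finitely many gaps have length at least $\theta$. So there is a finite set $Z\subset\mathbb T$ such that, for $\bar u\notin Z$, each of $i$, $j$, $i+j$ is in case (a) or case (b).

Define
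$$f=\mathbf 1_{P(i)\setminus S_\theta(i)}+\mathbf 1_{P(j)\setminus S_\theta(j)}+\tfrac12\,\mathbf 1_{S_\theta(i)\cap S_\theta(j)} .$$
This function is locally constant outside $Z$. We claim that
$$\lim\phi_u\ge f(\bar u)\qquad\text{whenever }\bar u\notin Z. \tag{10}$$
Outside $S_\theta(i)\cap S_\theta(j)$, this follows from (a) and (2), since tiny numbers are less than $1/s$.

Suppose then that both $i$ and $j$ are in case (b). Put $\alpha=(ti)_u$ and $\beta=(tj)_u$. By (3), $\Phi(\alpha,\beta)=0$ implies $\alpha+\beta\ge1$.

If $i+j$ is in case (b), then
$$\Pr(\alpha+\beta\ge1)=\mathbb E\alpha+\mathbb E\beta-\mathbb E\{\alpha+\beta\}\longrightarrow\tfrac12 ,$$
so $\lim\phi_u\ge\frac12$.

If $i+j$ is in case (a), then $\Phi(\alpha,\beta)=0$ forces $\alpha+\beta$ to be within a tiny distance of $1$ or of $2$. In the first case (3) shows that $\beta$ is within a tiny distance of $\frac1s\mathbb Z$. In the second, $\beta$ is within a tiny distance of $1$. Either way $|\langle stj\rangle_u|$ is bounded by a tiny number independent of $t$. By (b) with $M=s$, this has probability $o(1)$. So $\lim\phi_u\ge1$, and (10) is proved.

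Let $I$ be a closed arc disjoint from $Z$. Apply (10) to the position that minimizes $\phi_u$ subject to $u/e\in I$. This gives $\lim\frac1e\sum_{u/e\in I}\phi_u\ge\int_If$. Finitely many disjoint such arcs cover $\mathbb T$ up to arbitrarily small measure, so (9) yields $\int_{\mathbb T}f\le1$.

Finally let $\theta\to0$. Supports are closed, so $S_\theta(x)$ decreases to $S(x)$, and (8) follows. ∎

The next lemma excludes points of $L$ in which one coordinate is short and the other consists almost entirely of runs of zeros.

**Lemma 5.** *Let $(b,z)\in L$, where $z$ is not negligible and $b$ is an integer with $|b|\le q^\kappa$ for some fixed $\kappa\in(0,\frac12)$. Then $|P(z)|<1$.*

*Proof.* Suppose that $|P(z)|=1$. Then $S(z)$ is a closed null set. By (8), $|P(b)|=0$, so $b<0$ by (R4).

No gap of $z$ is longer than $\frac12$. Otherwise Lemma 3 would give a multiplier $M$, a position $u$ and a fixed $\epsilon>0$ such that $B=N\langle Mz\rangle_u$ satisfies $|B|\le q^{1/2-\epsilon}$. Then $(Mb,p^uB)\in L$ would contradict Lemma 2. Thus $D_z<\frac12$ everywhere.

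Fix a positive integer $K$, and put $\delta=1/(2K)$ and $v=\lfloor\delta e\rfloor$. The integer
$$C=1+p^v+\dots+p^{(K-1)v}-p^{Kv}$$
satisfies $-\sqrt q\le C<0$. Hence $0<Cb\le q^{1/2+\kappa}$. By (R4), $Cb$ is not negligible and
$$|P(Cb)|\ge\tfrac12-\kappa .$$

Write $Cz=z'-p^{Kv}z$, where $z'=\sum_{k=0}^{K-1}p^{kv}z$. By (R1) and (R3), almost every $\tau$ lies in $P(z')$ and satisfies
$$D_{z'}(\tau)=\min_{0\le k<K}D_z(\tau-k\delta)<\delta .$$
For the last inequality take $k=\lfloor D_z(\tau)/\delta\rfloor$, which is less than $K$. The term $-p^{Kv}z$ has depth greater than $\delta$ outside a translate of $S(z)+[0,\delta]$. So (R3) gives
$$|P(Cz)|\ge1-\big|S(z)+[0,\delta]\big| .$$
The right side tends to $1$ as $K\to\infty$. For large $K$, the point $(Cb,Cz)\in L$ therefore violates (8). ∎

## 6. End of the proof

### Points at which the inequality is tight

Call $(i,j)\in L$ *tight* if neither coordinate is negligible and each of $P(i)$ and $P(j)$ contains almost all of $(\frac12,1)$. For such a point, (8) and the openness of $P(i)$ and $P(j)$ give
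$$P(i)\cap(0,\tfrac12)=P(j)\cap(0,\tfrac12)=\emptyset,\qquad |S(i)\cap S(j)|=0. \tag{11}$$

By (R3), the sum of two tight points $(i,j)$ and $(i',j')$ is tight. By (11), almost every point of $S(i)\cap S(j')$ lies outside $S(j)\cup S(i')$. By (R2), such a point lies in $S(i+i')\cap S(j+j')$, which is null. Hence
$$|S(i)\cap S(j')|=0\qquad\text{for any two tight points }(i,j),\ (i',j'). \tag{12}$$

We now construct tight points. Let $\Lambda\subset\mathbb Z^2$ be the preimage of $L$, a lattice of determinant $N$. By Lemma 2, its nonzero vectors have length at least $\sqrt q/(2s)$. A reduced basis $\lambda_1=(i_1,j_1)$, $\lambda_2=(i_2,j_2)$ satisfies $\|\lambda_1\|\,\|\lambda_2\|\le2N/\sqrt3$ (see [9]). Hence
$$\|\lambda_1\|,\ \|\lambda_2\|\le Y/2,\qquad\text{where }Y=6s\sqrt q=q^{1/2+o(1)}.$$
Every point of the plane is within $Y/2$ of $\Lambda$, so every translate of $[0,Y]^2$ meets $\Lambda$. With (R1), (R3) and (R4), this gives two facts.

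* **(T1)** There is $\lambda_0\in\Lambda\cap[Y,2Y]^2$. The points $\lambda_0$, $\lambda_0+\lambda_1$ and $\lambda_0+\lambda_2$ are tight.
* **(T2)** For every position $v$ there are integers $A,B\in[Y,2Y]$ with $(p^v+A,B)\in L$. This point is tight.

### Moving the support

**Lemma 6.** *Every nonempty open interval $I\subset(0,\frac12)$ contains a nonempty open interval $W$ with the following property. For each $\tau\in W$ there is a tight point $(i,j)$ such that $\tau$ is a Lebesgue density point of $S(i)$.*

*Proof.* If some tight point has $S(i)$ containing an open subinterval of $I$, we are done. Otherwise all these supports are nowhere dense in $I$. By (T1) and (R2), $S(i_1)\cup S(i_2)$ lies in the union of three of them. So there is a position $u$ with
$$\bar u\in I\setminus\big(S(i_1)\cup S(i_2)\big).$$
By Lemma 3, there are a multiplier $M$, a fixed $\rho>0$ and integers $r_1,r_2$ such that
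$$r_k\equiv Mp^{-u}i_k\pmod N,\qquad |r_k|\le q^{1-\rho}\qquad(k=1,2).$$
Decrease $\rho$ so that $\rho<\frac12$ and $W=(\bar u-\rho,\bar u)\subset I$.

*Step 1: a linear relation on $L$.* Put $\Delta=i_1j_2-i_2j_1=\pm N$. The equations $yi_k+bj_k=r_k$ for $k=1,2$ have the solution
$$y=\frac{r_1j_2-r_2j_1}{\Delta},\qquad b=\frac{i_1r_2-i_2r_1}{\Delta}.$$
The congruences for $r_1$ and $r_2$ show that both numerators are divisible by $N$. So $y$ and $b$ are integers, and $|y|,|b|\le q^{1/2-\rho+o(1)}$. Since $\lambda_1$ and $\lambda_2$ generate $L$,
$$Mp^{-u}i=yi+bj\qquad\text{for all }(i,j)\in L. \tag{13}$$
Applying this to $(n,-m)$ gives
$$(b,\ Mp^{-u}-y)\in L. \tag{14}$$

*Step 2: copying $y$ into $W$.* For any position $v$, apply (13) to the tight point $(i,j)=(p^v+A,B)$ of (T2). We get
$$Mi=p^{u+v}y+p^u(yA+bB). \tag{15}$$
Here $|yA+bB|\le q^{1-\rho+o(1)}$. By (R4) and (R1), the support of the second summand lies in $\bar u+[0,1-\rho]$, which misses $W$. Thus (R2) gives
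$$S(i)\cap W=\big(S(y)+\bar u+\bar v\big)\cap W .$$
If $|S(y)|>0$, choose a density point $\sigma$ of $S(y)$. Given $\tau\in W$, choose $v$ with $\sigma+\bar u+\bar v=\tau$. Then $\tau$ is a density point of $S(i)$, as required. It remains to show that $|S(y)|>0$.

*Step 3: the sign of $y$.* We claim that $P(-y)=\mathbb T\setminus S(y)$. This is clear if $y=0$. Otherwise $y$ is not negligible, and by (R1) it suffices to show that $P(y)$ is empty.

Suppose that a gap of $y$, with lower endpoint $\sigma\in S(y)$, lies in $P(y)$. Pick $\tau\in W$ and choose $v$ with $\sigma+\bar u+\bar v=\tau$. For small fixed $\epsilon>0$, the point $\tau+\epsilon$ lies in $P(p^{u+v}y)$, and the depth of $p^{u+v}y$ there is $\epsilon$. The second summand of (15) has greater depth there, because its support misses $[\tau,\tau+\epsilon]\subset W$. By (R3) and (R1), $\tau+\epsilon\in P(i)$. This contradicts (11) and proves the claim.

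*Step 4: the support of $y$ has positive measure.* Suppose that $|S(y)|=0$. Then $|P(-y)|=1$ by Step 3. By (R1) and (R4), $Mp^{-u}$ is not negligible and $P(Mp^{-u})=\mathbb T\setminus\{-\bar u\}$. So by (R3), the residue $z=Mp^{-u}-y$ is not negligible and has $|P(z)|=1$. In view of (14) and the bound on $b$, this contradicts Lemma 5. ∎

### Proof of Theorem B

Apply Lemma 6 with $I=(0,\frac12)$ to obtain an interval $W$. Apply it again with $I=W$ and with the two coordinates exchanged, to obtain $W'\subset W$.

Take $\tau\in W'$. There are tight points $(i,j)$ and $(i',j')$ such that $\tau$ is a density point of both $S(i)$ and $S(j')$. Then $|S(i)\cap S(j')|>0$, contradicting (12).

Together with Section 3, this shows that no sequence of counterexamples exists. Theorem B follows, and with it Theorem A. ∎
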